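\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathrm{c.c.}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Scattering for the FPUT chain]{The sharp threshold for small data scattering in the Fermi--Pasta--Ulam--Tsingou chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We study small solutions of the Fermi--Pasta--Ulam--Tsingou chain
\[
\dot r_n=v_{n+1}-v_n,\qquad \dot v_n=W'(r_n)-W'(r_{n-1}),\qquad n\in\Z,
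\]
where $W'(r)=r+f(r)$. We prove that if $f$ vanishes at the origin to order at least five, then every solution of small energy scatters in $\ell^2$. No spatial localization is assumed. The order five is optimal, because of the solitary waves whose speed is close to the speed of sound. For a quartic force we prove scattering for small data in the critical space $\ell^{3/2}$. As a result, we determine all pairs of a smooth potential $W$ and an exponent $1\le p\le2$ for which small data in $\ell^p$ scatter.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the long-time behavior of small solutions to the Fermi--Pasta--Ulam--Tsingou chain (FPUT)
\begin{equation}\label{FPUT}
\left\{\begin{aligned}
&\dot r_n=v_{n+1}-v_n,\qquad \dot v_n=W'(r_n)-W'(r_{n-1}),\qquad (t,n)\in\R\times\Z,\\
&(r,v)(0)=(r^0,v^0).
\end{aligned}\right.
\end{equation}
The unknown $u=(r,v)$ is real-valued. Throughout, $W\in C^2(\R)$, $W(0)=W'(0)=0$ and $W''(0)=1$. We write
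\[
W'(r)=r+f(r).
\]

The system describes a row of unit masses joined by anharmonic springs, with strains $r_n$ and velocities $v_n$. It was introduced in \cite{FPU} to study the approach to thermal equilibrium. The energy
\[
H(u)=\sum_n\Big(\frac12v_n^2+W(r_n)\Big)
\]
is conserved and is comparable to $\|u\|_{\ell^2}^2$ near zero. Hence small data in $\ell^2$ give unique global solutions (see \cite{TZ} for this and for blow-up results). We say that a global solution \emph{scatters} if, as $t\to+\infty$ and as $t\to-\infty$, its $\ell^2$ distance to some $\ell^2$ solution of the linear system ($f=0$) tends to zero. For $1\le p\le2$, we say that \emph{small data scattering holds in $\ell^p$} if all solutions with $\|u(0)\|_{\ell^p}$ sufficiently small scatter.

The chain has no scaling symmetry, but its long waves have an approximate one. If $f(r)\approx\kappa r^\alpha$, the ansatz
\[
r_n(t)=\eps^{\frac2{\alpha-1}}U\big(\eps^3t,\eps(n-t)\big)
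\]
leads to the generalized Korteweg--de Vries equation (gKdV)
\[
2U_T+\tfrac1{12}U_{XXX}+\kappa(U^\alpha)_X=0.
\]
The $\ell^p$ norm of such a wave has size $\eps^{\frac2{\alpha-1}-\frac1p}$. Thus the critical exponent is
\[
p_c=\frac{\alpha-1}2,
\]
and the energy space is critical when $\alpha=5$.

Much of the rigorous theory of \eqref{FPUT} concerns solitary waves and the KdV limit. Friesecke and Wattis \cite{FW} constructed solitary waves by a variational method. Friesecke and Pego \cite{FP} described their long wave limit, and Mizumachi \cite{Mi} proved their asymptotic stability in the energy space. The KdV approximation was justified by Schneider and Wayne \cite{SW}. It was extended to rougher data by Hong, Kwak and Yang \cite{HKY} and by Koch and Liu \cite{KL}, who proved Strichartz, local smoothing and maximal function estimates for the linear chain. The maximal function estimates used in these two works are local in time.

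Less is known about dispersion over infinite time. Mielke and Patz \cite{MP} proved that small $\ell^1$ solutions decay at the linear rate when the degree of $f$ is strictly larger than four. For data which only have small energy, the question goes back to the energy thresholds for localized lattice modes found by Flach, Kladko and MacKay \cite{FKM} and by Weinstein \cite{We}. Weinstein conjectured, for the discrete Schr\"odinger equation, that solutions below the threshold disperse. Stefanov and Kevrekidis \cite{SK} proved this in one dimension for small $\ell^2$ data and degree at least seven, using Strichartz estimates based on the decay rate $t^{-1/3}$. The linear chain has the same decay rate, and their argument gives the same degree seven for \eqref{FPUT}. We know of no earlier result which reaches the critical degree five in the energy space, or which gives scattering for a quartic force.

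Our starting point is the work of Bai, Wu and Xue \cite{BWX} on the generalized derivative nonlinear Schr\"odinger equation. They located the optimal power for small data scattering by following the solitary waves to an endpoint of their range of speeds, where the waves become small exactly when the power is below five. They then proved scattering from that power on, by pairing the local smoothing effect with a maximal function estimate which is global in time. We show that this scheme also settles the problem for the chain. Here the endpoint is the speed of sound $c=1$.

We begin with the obstructions.

\begin{thm}\label{thm1}
\begin{itemize}
\item[(1)] Let $\alpha>1$. Assume that, for at least one choice of sign, $f'(\pm r)/r^{\alpha-1}$ has a finite positive limit as $r\downarrow0$. Then for every small $\eps>0$ there is a solitary wave $u^\eps$ of speed $c=(1+\eps^2/12)^{1/2}$ which does not scatter, and
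\[
\|u^\eps(0)\|_{\ell^p}\lesssim\eps^{\frac2{\alpha-1}-\frac1p},\qquad 1\le p\le\infty.
\]
\item[(2)] Let $W\in C^6$ and $f''(0)=0\ne f'''(0)$. Then there are global solutions which do not scatter and for which $\|u(0)\|_{\ell^1}$ is arbitrarily small.
\end{itemize}
\end{thm}

Part (1) is essentially contained in \cite{FW,FP}, and part (2) adapts Ozawa's construction of modified wave operators \cite{Oz}. We prove them in the norms we need. Our main results say that these are the only obstructions for smooth potentials.

To state them we introduce the working space. Let $\Omega$ be the Fourier multiplier with symbol $\Omega(\xi)=2|\sin(\xi/2)|$, and let $\partial^\pm a_n=\pm(a_{n\pm1}-a_n)$. The map
\[
u\mapsto z=r+i\Omega^{-1}\partial^+v
\]
is an isometry of $\ell^2(\Z;\R^2)$ onto $\ell^2(\Z;\C)$, and it turns \eqref{FPUT} into
\begin{equation}\label{eqz}
\dot z=-i\Omega z-i\Omega f(\re z),\qquad z(0)=z^0.
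\end{equation}
Put $S(t)=e^{-it\Omega}$. We denote by $Y$ the Banach space of $z\in C([0,\infty);\ell^2)$ with finite norm
\begin{equation}\label{Y}
\|z\|_Y=\|z(0)\|_{\ell^2}+\sup_{0\le t_0<\dots<t_J}\Big(\sum_{j=1}^J\big\|S(-t_j)z(t_j)-S(-t_{j-1})z(t_{j-1})\big\|_{\ell^2}^2\Big)^{\frac12}.
\end{equation}
If $z\in Y$, then $\sup_t\|z(t)\|_{\ell^2}\le\|z\|_Y$, and $z^+=\lim_{t\to+\infty}S(-t)z(t)$ exists in $\ell^2$.

\begin{thm}\label{thm2}
Assume that $f'(r)=O(r^4)$ as $r\to0$. There is $\delta>0$ such that every solution with $\|u(0)\|_{\ell^2}\le\delta$ scatters, and
\[
\|z\|_Y\le2\|u(0)\|_{\ell^2}.
\]
The map $z^0\mapsto z^+$ is bi-Lipschitz on this ball, and its image contains the ball of radius $\delta/2$.

If moreover $f'(r)=o(r^4)$, then a solution of any size which is bounded in $\ell^2$ on $[0,\infty)$ scatters as $t\to+\infty$ if and only if $\|r(t)\|_{\ell^\infty}\to0$.
\end{thm}

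For a quartic force we use the Littlewood--Paley projections $P_N$ of Section \ref{sec2} and the critical norm
\[
\|z^0\|_B=\sup_NN^{-\frac16}\|P_Nz^0\|_{\ell^2}.
\]

\begin{thm}\label{thm3}
Assume that $f(r)=\kappa r^4+g(r)$, where $\kappa\in\R$ and $g'(r)=O(r^4)$ as $r\to0$. There is $\delta>0$ such that every solution with $\|z^0\|_B\le\delta$ scatters, and $\|z\|_Y\lesssim\|z^0\|_B$. In particular, small data scattering holds in $\ell^{3/2}$.
\end{thm}

The three theorems give a complete classification.

\begin{cor}\label{cor}
Let $W\in C^6$ and $1\le p\le2$. Small data scattering holds in $\ell^p$ if and only if
\[
W'''(0)=W^{(4)}(0)=0,\qquad\text{and either}\quad W^{(5)}(0)=0\quad\text{or}\quad p\le\tfrac32.
\]
\end{cor}

Indeed, if the first nonzero Taylor coefficient of $f$ has degree $2$ or $4$, then Theorem \ref{thm1} (1) applies whatever its sign. It excludes all $p$ in the first case and $p>\frac32$ in the second. Degree $3$ is excluded by Theorem \ref{thm1} (2). The remaining cases are covered by Theorems \ref{thm2} and \ref{thm3}.

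\begin{remark}
For $f(r)=|r|^{\alpha-1}r$ and for $f(r)=\pm|r|^\alpha$, with real $\alpha>1$, small data scattering holds in the energy space if and only if $\alpha\ge5$. In that range the chain has no nonzero breather or solitary wave of small $\ell^2$ norm.

Two questions about non-smooth potentials remain open here. We do not treat $f(r)=-|r|^{\alpha-1}r$ for $\alpha<5$, $\alpha\ne3$, and we do not prove scattering in $\ell^{p_c}$ for non-integer $\alpha\in(3,5)$. Note also that we obtain no decay rates, so our results do not contain those of \cite{MP}.
\end{remark}

Theorems \ref{thm2} and \ref{thm3} are the lattice counterparts of the theorems of Kenig, Ponce and Vega \cite{KPV93} for the quintic gKdV equation and of Tao \cite{Tao} for the quartic one (see also \cite{Gr,KM}). They do not follow from the KdV approximation, which is valid only for long waves and for a limited time. The proofs rest on the following points.

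(1) \emph{Mixed norms along sound rays.} We sample a solution at the times when a sound ray passes the lattice sites. Since $\xi-\Omega(\xi)$ is a bijection of $(0,2\pi)$, local smoothing along such a ray is an exact Parseval identity. The same norms carry a global maximal function estimate.

(2) \emph{A pointwise split between two frames.} The chain has two sound speeds, and the critical norm of a wave is controlled only in the frame which moves with it. However, the factor $\Omega$ in \eqref{eqz} gives the smoothing estimate in both frames at all frequencies. We therefore bound the force pointwise by a right-moving and a left-moving term, and estimate each in its own frame. The norm \eqref{Y} does not depend on the frame, and it connects the two estimates.

(3) \emph{No resonant harmonics.} For a quartic force we follow the scheme of \cite{Tao,KM}. On the lattice, frequencies are added modulo $2\pi$, which allows additional interactions. We control them by the strict subadditivity of $\Omega$, with a quantitative bound on the whole circle.

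Section \ref{sec2} contains the notation and the linear estimates. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, respectively.

\section{Notation and Preliminary}\label{sec2}

\subsection{Notation}
The symbol $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Constants may depend on $W$. We use $\hat\varphi(\xi)=\sum_n\varphi_ne^{-in\xi}$ and represent frequencies by $\xi\in(0,2\pi)$. On this interval
\[
\Omega(\xi)=2\sin\tfrac\xi2,\qquad\Omega'(\xi)=\cos\tfrac\xi2,\qquad\Omega''=-\tfrac14\Omega,
\]
and we set $\tau(\xi)=\xi-\Omega(\xi)$. The letters $N$, $N_j$, $M$ denote elements of $\{1,\frac12,\frac14,\dots\}$. Let
\[
I_N^+=(\pi N/2,\pi N),\qquad I_N^-=2\pi-I_N^+.
\]
Let $P_N^\pm$ be the sharp Fourier projection onto $I_N^\pm$, and put
\[
P_N=P_N^++P_N^-,\qquad P^\pm=\sum_NP_N^\pm.
\]
Note that $\Omega\sim N$ on $I_N^\pm$.

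We write $L^a_t\ell^b$ for the usual space-time norms and $L^a_{t,n}=L^a_t\ell^a$. The norms along sound rays are
\[
\|w\|_{L^a\ell^b_\pm}=\Big\|\,\big\|w_n(\pm n-y)\big\|_{\ell^b_n}\Big\|_{L^a_y(\R)},
\]
where the argument of $w_n$ is the time. Since
\[
\sum_n\int_\R w_n(t)\dd t=\int_\R\sum_nw_n(\pm n-y)\dd y,
\]
H\"older's inequality applies to space-time integrals in either family of norms. Functions on $[0,\infty)$ are extended by zero. The symmetry $(r,v)(t)\mapsto(r,-v)(-t)$ allows us to consider positive times only.

\subsection{Preliminary}
We start with the Strichartz estimates.

\begin{lem}\label{strichartz}
If $4\le a\le\infty$ and $\frac2a+\frac1b=\frac12$, then
\begin{equation}\label{str}
\|S(t)P_N\varphi\|_{L^a_t\ell^b}\lesssim N^{-\frac1a}\|\varphi\|_{\ell^2},\qquad
\|S(t)P_N\varphi\|_{L^8_{t,n}}\lesssim\|\varphi\|_{\ell^2}.
\end{equation}
Moreover, $\|S(t)\varphi\|_{\ell^\infty}\to0$ as $|t|\to\infty$ for every $\varphi\in\ell^2$.
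\end{lem}

\begin{proof}
By van der Corput's lemma, the kernel of $S(t)P_N$ is $O((N|t|)^{-1/2})$. The first estimate follows by the $TT^*$ argument, and the last statement by density. For the second estimate, interpolate the case $a=b=6$ with $\|S(t)P_N\varphi\|_{\ell^\infty}\lesssim N^{1/2}\|\varphi\|_{\ell^2}$.
\end{proof}

The next lemma gives the smoothing effect and the maximal function estimate. The corresponding estimates on the line are in \cite{KPV91,KPV93}.

\begin{lem}\label{rays}
For each choice of sign,
\begin{align}
\|\Omega S(t)\varphi\|_{L^\infty\ell^2_\pm}&\lesssim\|\varphi\|_{\ell^2},\label{smooth}\\
\|S(t)P_N^\pm\varphi\|_{L^4\ell^\infty_\pm}&\lesssim N^{\frac14}\|\varphi\|_{\ell^2},\label{max}\\
\|S(t)P^\pm\varphi\|_{L^5\ell^{10}_\pm}&\lesssim\|\varphi\|_{\ell^2}.\label{510}
\end{align}
\end{lem}

\begin{proof}
The reflection $n\mapsto-n$ commutes with $S(t)$ and exchanges the signs, so we take the sign $+$. At the time $t=n-y$,
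\[
(\Omega S(t)\varphi)_n=\frac1{2\pi}\int_0^{2\pi}e^{in\tau(\xi)}e^{iy\Omega(\xi)}\Omega(\xi)\hat\varphi(\xi)\dd\xi.
\]
The function $\tau$ is an increasing bijection of $(0,2\pi)$, and $\tau'=1-\cos\frac\xi2\ge\Omega^2/8$. Changing variables and using Parseval's identity, we find for every $y$
\[
\sum_n\big|(\Omega S(n-y)\varphi)_n\big|^2=\frac1{2\pi}\int_0^{2\pi}\frac{\Omega^2}{\tau'}|\hat\varphi|^2\dd\xi\le8\|\varphi\|_{\ell^2}^2.
\]
This is \eqref{smooth}.

For \eqref{max}, the $TT^*$ operator is the convolution on $\Z\times\R$ with
\[
K(n,y)=\frac1{2\pi}\int_{I_N^+}e^{i(y\xi+t\tau(\xi))}\dd\xi,\qquad t=n-y.
\]
On $I_N^+$ we have $\tau'\sim N^2$ and $\tau''\sim N$. Fix a large constant $C$. If $|y|\le C|t|N^2$, van der Corput's lemma gives $|K|\lesssim(N|t|)^{-1/2}$. Otherwise the derivative of the phase is monotone and has modulus at least $|y|/2$, so $|K|\lesssim\min(N,|y|^{-1})$. In both cases
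\[
|K(n,y)|\lesssim N^{\frac12}|y|^{-\frac12}.
\]
By the Hardy--Littlewood--Sobolev inequality, the convolution maps $L^{4/3}_y\ell^1$ to $L^4_y\ell^\infty$ with norm $O(N^{1/2})$. This proves \eqref{max}.

Finally, let $w_N=S(t)P_N^+\varphi$ and $c_N=\|P_N^+\varphi\|_{\ell^2}$. By \eqref{smooth} we have $\|w_N\|_{L^\infty\ell^2_+}\lesssim N^{-1}c_N$. Together with \eqref{max}, this gives
\begin{align*}
\Big\|\sum_Nw_N\Big\|_{L^5\ell^{10}_+}^5
&\lesssim\sum_{N_1\le\dots\le N_5}\|w_{N_5}\|_{L^\infty\ell^2_+}\prod_{j=1}^4\|w_{N_j}\|_{L^4\ell^\infty_+}\\
&\lesssim\sum_Nc_N\Big(\sum_{M\le N}(M/N)^{\frac14}c_M\Big)^4\lesssim\Big(\sum_Nc_N^2\Big)^{\frac52}.
\end{align*}
This is \eqref{510}.
\end{proof}

We also need a bilinear estimate of the type found in \cite{OT,Gr}. For $\lambda\ge0$, let $\Pi_\lambda$ be the projection onto the frequencies $\eta$ with $\dist(\eta,2\pi\Z)\ge\lambda$. By the theorem of M.~Riesz, $\Pi_\lambda$ is bounded on $\ell^3$ uniformly in $\lambda$.

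\begin{lem}\label{bilinear}
Let $w_j=S(t)P_{N_j}\varphi_j$ for $j=1,2$, let $M=\max(N_1,N_2)$, and let $\lambda>0$. Then
\begin{equation}\label{bil1}
\|\Pi_\lambda(w_1\overline{w_2})\|_{L^2_{t,n}}\lesssim(\lambda M)^{-\frac12}\|\varphi_1\|_{\ell^2}\|\varphi_2\|_{\ell^2}.
\end{equation}
If the spectra of $w_1$ and $w_2$, as subsets of $(0,2\pi)$, are at distance at least $\lambda$, then
\begin{equation}\label{bil2}
\|w_1w_2\|_{L^2_{t,n}}\lesssim(\lambda M)^{-\frac12}\|\varphi_1\|_{\ell^2}\|\varphi_2\|_{\ell^2}.
\end{equation}
\end{lem}

\begin{proof}
We may assume $\varphi_j=P_{N_j}\varphi_j$. The Fourier transform of $w_1\overline{w_2}$ at $\eta\in(0,2\pi)$ is
\[
\frac1{2\pi}\int_0^{2\pi}e^{-it(\Omega(\xi+\eta)-\Omega(\xi))}\hat\varphi_1(\xi+\eta)\overline{\hat\varphi_2(\xi)}\dd\xi.
\]
Since $\Omega'$ is strictly decreasing on $(0,2\pi)$, the phase is strictly monotone in $\xi$ on each of the intervals $(0,2\pi-\eta)$ and $(2\pi-\eta,2\pi)$. Plancherel's theorem in $t$ and then in $n$ gives, for $\lambda'\ge0$,
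\[
\|\Pi_{\lambda'}(w_1\overline{w_2})\|_{L^2_{t,n}}^2\lesssim\iint_{|\xi_1-\xi_2|\ge\lambda'}\frac{|\hat\varphi_1(\xi_1)|^2|\hat\varphi_2(\xi_2)|^2}{|\Omega'(\xi_1)-\Omega'(\xi_2)|}\dd\xi_1\dd\xi_2,
\]
where $\xi_1,\xi_2\in(0,2\pi)$. By the concavity of $\Omega$,
\[
|\Omega'(\xi_1)-\Omega'(\xi_2)|=\Omega\Big(\frac{\xi_1+\xi_2}2\Big)\Big|\sin\frac{\xi_1-\xi_2}4\Big|\gtrsim M|\xi_1-\xi_2|.
\]
Take $\lambda'=\lambda$ for \eqref{bil1}. For \eqref{bil2}, take $\lambda'=0$ and use $|w_1w_2|=|w_1\overline{w_2}|$.
\end{proof}

Lastly we recall the spaces $U^a$ and $V^2$ of \cite{KT,HHK}. A $U^a$ atom is a step function $\sum_j\one_{[t_{j-1},t_j)}\varphi_j$, with $-\infty<t_0<\dots<t_J\le\infty$ and $\sum_j\|\varphi_j\|_{\ell^2}^a=1$. The space $U^a$ is the corresponding atomic space. The space $V^2$ consists of the right-continuous $\ell^2$-valued functions on $\R$ which vanish at $-\infty$ and have finite $2$-variation. We set
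\[
\|w\|_{U^a_S}=\|S(-t)w\|_{U^a},\qquad\|w\|_{V^2_S}=\|S(-t)w\|_{V^2}.
\]
For continuous functions on $[0,\infty)$, the norms of $Y$ and $V^2_S$ are equivalent. Bounded Fourier multipliers and cutoffs to time intervals $[t_1,t_2)$ are bounded on these spaces.

Fix a Schwartz function $\psi$ with $\int\psi=1$ and with $\hat\psi$ supported in $[-1,1]$. For $\mu>0$ let
\[
\mathcal Q_{<\mu}w=S(t)\big[\mu\psi(\mu\,\cdot)*_tS(-\,\cdot)w\big],\qquad\mathcal Q_{\ge\mu}=1-\mathcal Q_{<\mu}.
\]

\begin{lem}[{\cite[Section 2]{HHK}}]\label{UV}
\begin{itemize}
\item[(1)] $U^2_S\subset V^2_S\subset U^a_S$ continuously, for $2<a<\infty$.
\item[(2)] If $F\in L^1(\R;\ell^2)$ is supported in $[0,T]$, then
\[
\Big\|\int_{-\infty}^tS(t-s)F(s)\dd s\Big\|_{U^2_S}\lesssim\sup_{\|\phi\|_{V^2_S}\le1}\Big|\int\langle F(t),\phi(t)\rangle_{\ell^2}\dd t\Big|.
\]
\item[(3)] The operators $\mathcal Q_{<\mu}$ and $\mathcal Q_{\ge\mu}$ are bounded on $V^2_S$ uniformly in $\mu$, and
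\[
\|\mathcal Q_{\ge\mu}w\|_{L^2_{t,n}}\lesssim\mu^{-\frac12}\|w\|_{V^2_S}.
\]
\end{itemize}
\end{lem}

Testing on atoms shows that \eqref{bil1} and \eqref{bil2} hold for $w_j=P_{N_j}w_j\in U^2_S$, with the $U^2_S$ norms on the right. In the same way, and by Lemma \ref{UV} (1), the estimates \eqref{str} hold for $w\in V^2_S$ in place of $S(t)\varphi$. The same is true of \eqref{510}. Indeed, if the $E_j$ are disjoint time intervals, then
\[
\Big\|\sum_j\one_{E_j}w_j\Big\|_{L^5\ell^{10}_\pm}^5\le\sum_j\|w_j\|_{L^5\ell^{10}_\pm}^5.
\]
So \eqref{510} extends to $U^5_S$, and hence
\begin{equation}\label{510Y}
\|P^+z\|_{L^5\ell^{10}_+}+\|P^-z\|_{L^5\ell^{10}_-}\lesssim\|z\|_Y.
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\subsection{Solitary waves near the speed of sound}
We use the long wave argument of \cite{FP}. After changing $u$ to $-u$ if necessary, we have $f'(r)/r^{\alpha-1}\to\alpha\kappa>0$ as $r\downarrow0$. Let $\Lambda(y)=(1-|y|)_+$. Suppose that $R\in L^1\cap C_0(\R)$ solves
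\begin{equation}\label{profile}
c^2R=\Lambda*W'(R).
\end{equation}
Then a direct differentiation shows that
\begin{equation}\label{wave}
r_n(t)=R(n-ct),\qquad v_n(t)=-\frac1c\int_{n-ct-1}^{n-ct}W'(R(y))\dd y
\end{equation}
solves \eqref{FPUT}.

Put $c^2=1+\eps^2/12$, define $A>0$ by $\kappa A^{\alpha-1}=\eps^2/12$, and write $R(y)=A\varphi(\eps y)$. For $\varphi\ge0$, equation \eqref{profile} is equivalent to
\begin{equation}\label{fixed}
\varphi=G_\eps*f_\eps(\varphi),\qquad f_\eps(s)=\frac{f(As_+)}{\kappa A^\alpha},
\end{equation}
where
\[
G_\eps(x)=\frac{c^2-1}\eps\sum_{j\ge1}c^{-2j}\Lambda^{*j}(x/\eps).
\]
The function $G_\eps$ is a probability density. Since $\hat\Lambda(\xi)=\Omega(\xi)^2/\xi^2$, we have
\[
\hat G_\eps(\xi)=\frac{(c^2-1)\hat\Lambda(\eps\xi)}{c^2-\hat\Lambda(\eps\xi)}\lesssim\frac1{1+\xi^2},\qquad
\lim_{\eps\to0}\hat G_\eps(\xi)=\frac1{1+\xi^2}.
\]
Hence $G_\eps\to G=\frac12e^{-|x|}$ uniformly, and also in $L^1$ by Scheff\'e's lemma. Moreover, $f_\eps'(s)\to\alpha s_+^{\alpha-1}$ uniformly on bounded sets.

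It follows that on the even functions in $L^1\cap C_0$, the map $\varphi\mapsto G_\eps*f_\eps(\varphi)$ converges to $\varphi\mapsto G*\varphi_+^\alpha$ in $C^1$ on bounded sets. The limit map has the fixed point $Q$, the positive even decaying solution of $-Q''+Q=Q^\alpha$. The operator
\[
\varphi\mapsto\varphi-\alpha G*(Q^{\alpha-1}\varphi)
\]
is a compact perturbation of the identity. It is injective on even functions, because the decaying solutions of $-\varphi''+\varphi=\alpha Q^{\alpha-1}\varphi$ are multiples of the odd function $Q'$. The implicit function theorem therefore gives solutions $\varphi_\eps\to Q$ of \eqref{fixed}. They are nonnegative, since $G_\eps\ge0$ and $f_\eps(\varphi_\eps)\ge0$ for small $\eps$.

We have $\sum_n\Lambda(n-y)=1$ for all $y$. Thus \eqref{profile} and \eqref{wave} give
\[
\|u^\eps(0)\|_{\ell^1}\lesssim\|R\|_{L^1}\lesssim A\eps^{-1},\qquad\|u^\eps(0)\|_{\ell^\infty}\lesssim A.
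\]
Interpolation proves the stated bound. Finally, $\|r(t)\|_{\ell^\infty}\ge AQ(0)/2$ for all $t$ when $\eps$ is small. By Lemma \ref{strichartz}, $u^\eps$ does not scatter. This proves statement (1).

\subsection{The cubic force}
Now $f(r)=\kappa r^3+\kappa'r^4+O(r^5)$, with $\kappa\ne0$. We use the displacement $q$, for which $r=\partial^+q$ and $v=\dot q$. The equation becomes
\[
\ddot q-\Delta q=\partial^-f(\partial^+q),\qquad\Delta=\partial^-\partial^+.
\]

\emph{Step 1, an approximate solution.}
Fix a real function $0\ne h\in C_c^\infty((-1,1))$ and a small $\eps>0$. For $t\ge1$, put $x=n/t$ and $s=\log t$. For $x$ near the support of $h$, put
\[
\xi=2\arccos x,\qquad\Omega=\Omega(\xi),\qquad\Phi=n\xi-t\Omega.
\]
Then $\Omega'(\xi)=x$, $\Phi_n=\xi$ and $\Phi_t=-\Omega$, where subscripts denote derivatives in the real variables $n$ and $t$. We write $O_*(t^{-j})$ for a term which is supported in $|n|\le t+2$ and bounded by $C\eps t^{-j}(1+\log t)^C$.

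Let $\beta(x,s)$ be smooth and supported in $x\in\operatorname{supp}h$, and suppose that each of its derivatives is $O(\eps(1+s)^C)$. For $E=t^{-j}\beta e^{ik\Phi}$, Taylor's formula gives
\begin{equation}\label{wkb1}
\begin{gathered}
\partial^\pm E=\pm(e^{\pm ik\xi}-1)E+O_*(t^{-j-1}),\qquad\dot E=-ik\Omega E+O_*(t^{-j-1}),\\
\ddot E-\Delta E=\big(\Omega(k\xi)^2-k^2\Omega^2\big)E+O_*(t^{-j-1}).
\end{gathered}
\end{equation}
When $k=1$ and $j=\frac12$ we need one more term. With $b=t^{-1/2}\beta$,
\[
\ddot E-\Delta E=e^{i\Phi}\big[-2i(\Omega b_t+b_n\sin\xi)+i(\Phi_{tt}-\Phi_{nn}\cos\xi)b\big]+O_*(t^{-\frac52}).
\]
Here $\sin\xi=\Omega x$ and $\Phi_{tt}-\Phi_{nn}\cos\xi=-\Omega\Omega''\xi_n=-\Omega/t$. Therefore
\begin{equation}\label{wkb2}
\ddot E-\Delta E=-2i\Omega t^{-\frac32}\partial_s\beta\,e^{i\Phi}+O_*(t^{-\frac52}).
\end{equation}

Define
\[
\beta_1(x,s)=\eps h(x)\exp\big(-\tfrac{3i}2\kappa\Omega^3\eps^2h(x)^2s\big),
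\]
and look for an approximate solution
\[
q^{\rm ap}=t^{-\frac12}\beta_1e^{i\Phi}+\sum_{k=2}^4t^{-j_k}\beta_ke^{ik\Phi}+\cc,\qquad j_3=\tfrac32,\quad j_2=j_4=2.
\]
We expand $\partial^-f(\partial^+q^{\rm ap})$ by \eqref{wkb1}. The non-oscillating part of the quartic term is $O_*(t^{-3})$ after $\partial^-$ is applied. Hence
\[
\partial^-f(\partial^+q^{\rm ap})=\Big(-3\kappa\Omega^4t^{-\frac32}|\beta_1|^2\beta_1e^{i\Phi}+\sum_{k=2}^4t^{-j_k}F_ke^{ik\Phi}+\cc\Big)+O_*(t^{-\frac52}).
\]
The $F_k$ are polynomials in $\beta_1,\overline{\beta_1}$ of degree three or four, with smooth coefficients, and they do not involve $\beta_2,\beta_3,\beta_4$. By \eqref{wkb2} and the choice of $\beta_1$, the first harmonic cancels. Since $\Omega(k\xi)<k\Omega(\xi)$ for $k\ge2$ and $0<\xi<2\pi$, we cancel the others by taking
\[
\beta_k=\frac{F_k}{\Omega(k\xi)^2-k^2\Omega^2}.
\]
The error $\mathcal E=\ddot q^{\rm ap}-\Delta q^{\rm ap}-\partial^-f(\partial^+q^{\rm ap})$ is then $O_*(t^{-5/2})$, and so
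\[
\|\mathcal E(t)\|_{\ell^2}\lesssim\eps t^{-\frac74}.
\]

\emph{Step 2, an exact solution.}
Let $u^{\rm ap}=(r^{\rm ap},v^{\rm ap})=(\partial^+q^{\rm ap},\dot q^{\rm ap})$, and let $\mathcal S(t)$ be the unitary group of the linear system on $\ell^2(\Z;\R^2)$. For $w=(w_1,w_2)$, consider
\[
w(t)=-\int_t^\infty\mathcal S(t-t')\Big(0,\ \partial^-\big[f(r^{\rm ap}+w_1)-f(r^{\rm ap})\big]-\mathcal E\Big)(t')\dd t'.
\]
On the ball $\sup_{t\ge1}t^{3/4}\|w(t)\|_{\ell^2}\le C\eps$ we have $|r^{\rm ap}|+|w_1|\lesssim\eps t^{-1/2}$. The nonlinear term therefore has Lipschitz constant $O(\eps^2/t)$ in $\ell^2$. For $C$ large and $\eps$ small, the right-hand side is a contraction on this ball. We obtain a solution $u=u^{\rm ap}+w$ of \eqref{FPUT} with
\begin{equation}\label{close}
\|u(t)-u^{\rm ap}(t)\|_{\ell^2}\lesssim\eps t^{-\frac34},\qquad t\ge1.
\end{equation}
Its $\ell^2$ norm is $O(\eps)$, so it extends to all $t\in\R$.

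\emph{Step 3, failure of scattering.}
For large $T$, let
\[
q^T=t^{-\frac12}\beta_1(x,\log T)e^{i\Phi}+\cc,\qquad u^T=(\partial^+q^T,\dot q^T).
\]
By \eqref{wkb2}, $q^T$ solves the linear equation on $[T,2T]$ up to $O_*(t^{-5/2})$. Hence $u^T(2T)-\mathcal S(T)u^T(T)\to0$ in $\ell^2$ as $T\to\infty$. Also $u(T)-u^T(T)\to0$. It follows from \eqref{wkb1} and \eqref{close} that, in $\ell^2$,
\[
u(2T)-\mathcal S(T)u(T)=2\Omega\big(\re(ie^{i\xi/2}Z),\ \re(-iZ)\big)+o(1),
\]
where, at the time $t=2T$,
\[
Z=t^{-\frac12}\big[\beta_1(x,\log2T)-\beta_1(x,\log T)\big]e^{i\Phi}.
\]
On the support of $h$, $\sin\frac\xi2$ is bounded below, so the displayed vector has length $\gtrsim|Z|$. The modulus of the bracket is a continuous function of $x$ which is independent of $T$ and not identically zero. Thus $\|Z\|_{\ell^2}$ has a positive limit. If $u$ scattered, $u(2T)-\mathcal S(T)u(T)$ would tend to zero. So $u$ does not scatter.

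\emph{Step 4, the $\ell^1$ norm.}
The energy density $e_n=\frac12v_n^2+W(r_n)\sim r_n^2+v_n^2$ satisfies
\[
\dot e_n=J_{n+1}-J_n,\qquad J_n=v_nW'(r_{n-1}),\qquad|J_n|\lesssim e_n+e_{n-1}.
\]
Let $\sigma(y)=(1+e^{-y})^{-1}$. Its derivative changes by a bounded factor on unit intervals. After summation by parts we see that, for a large constant $C_0$ and any $L>0$, the sum
\[
\sum_n\sigma(|n|+C_0t-L)\,e_n(t)
\]
is nondecreasing in $t$. For $L\ge2C_0+2$, compare the times $1$ and $T=L/(2C_0+2)$. At time $T$, the weight is $O(e^{-L/2})$ for $|n|\le T+2$, and $u^{\rm ap}$ vanishes for all other $n$. Hence, by \eqref{close},
\[
\sum_{|n|\ge L}e_n(1)\lesssim\eps^2L^{-\frac32}.
\]
The Cauchy--Schwarz inequality on dyadic shells gives $\|u(1)\|_{\ell^1}\lesssim\eps$. A translation in time completes the proof of statement (2).

\section{Proof of Theorem \ref{thm2}}\label{sec4}

We first assume the global bound
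\begin{equation}\label{lip}
|f(r)-f(\tilde r)|\le K(|r|+|\tilde r|)^4|r-\tilde r|,\qquad r,\tilde r\in\R,
\end{equation}
and remove it at the end. Write
\[
\mathcal DF(t)=-i\int_0^tS(t-s)\Omega F(s)\dd s,
\]
so that \eqref{eqz} reads $z=S(t)z^0+\mathcal Df(\re z)$.

\subsection{Estimate on the Duhamel term}
We claim that if $F\in C([0,\infty);\ell^2)$ and $|F|\le G_++G_-$ pointwise, with $G_\pm\ge0$, then
\begin{equation}\label{duh}
\|\mathcal DF\|_Y\lesssim\|G_+\|_{L^1\ell^2_+}+\|G_-\|_{L^1\ell^2_-}.
\end{equation}
Let $E\subset[0,\infty)$ be a bounded interval and $\|\varphi\|_{\ell^2}=1$. We apply H\"older's inequality and \eqref{smooth} once in each frame:
\begin{align*}
\Big|\Big\langle\int_ES(-s)\Omega F(s)\dd s,\varphi\Big\rangle\Big|
&\le\sum_\pm\sum_n\int_EG_\pm\,|\Omega S(s)\varphi|\dd s\\
&\lesssim\sum_\pm\|\one_EG_\pm\|_{L^1\ell^2_\pm}.
\end{align*}
For disjoint intervals $E_j=[t_{j-1},t_j)$, Minkowski's inequality gives
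\[
\Big(\sum_j\|\one_{E_j}G_\pm\|_{L^1\ell^2_\pm}^2\Big)^{\frac12}\le\|G_\pm\|_{L^1\ell^2_\pm}.
\]
These two bounds prove \eqref{duh}.

\subsection{Estimate on the nonlinearity}
Let $\|z\|_Y,\|\tilde z\|_Y\le\rho$ and $w=z-\tilde z\ne0$. For any $\lambda>0$, \eqref{lip} and Young's inequality give
\[
|f(\re z)-f(\re\tilde z)|\lesssim K\big(\lambda|z|^5+\lambda|\tilde z|^5+\lambda^{-4}|w|^5\big)\lesssim G_++G_-,
\]
where
\[
G_\pm=K\big(\lambda|P^\pm z|^5+\lambda|P^\pm\tilde z|^5+\lambda^{-4}|P^\pm w|^5\big).
\]
Each of $G_\pm$ contains waves moving in only one direction. Therefore \eqref{510Y} applies, and
\[
\|G_\pm\|_{L^1\ell^2_\pm}\lesssim K\big(\lambda\rho^5+\lambda^{-4}\|w\|_Y^5\big).
\]
Choosing $\lambda=\|w\|_Y/\rho$ and using \eqref{duh}, we obtain
\begin{equation}\label{contr}
\|\mathcal Df(\re z)-\mathcal Df(\re\tilde z)\|_Y\le C_1K\rho^4\|z-\tilde z\|_Y,
\end{equation}
with an absolute constant $C_1$.

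\subsection{Scattering}
Suppose that
\begin{equation}\label{small}
\|z^0\|_{\ell^2}\le\delta,\qquad C_1K(2\delta)^4\le\tfrac14.
\end{equation}
We have $\|S(t)z^0\|_Y=\|z^0\|_{\ell^2}$. By \eqref{contr}, the map $z\mapsto S(t)z^0+\mathcal Df(\re z)$ is a contraction on the ball of radius $2\|z^0\|_{\ell^2}$ in $Y$. The right-hand side of \eqref{eqz} is locally Lipschitz on $\ell^2$, so the fixed point is the unique solution. It belongs to $Y$, and hence it scatters.

For two such data, \eqref{contr} gives $\|z-\tilde z\|_Y\le2\|z^0-\tilde z^0\|_{\ell^2}$, and then
\[
\|(z^+-z^0)-(\tilde z^+-\tilde z^0)\|_{\ell^2}\le\tfrac12\|z^0-\tilde z^0\|_{\ell^2}.
\]
Thus $z^0\mapsto z^+$ is bi-Lipschitz. It fixes the origin, and by the contraction principle its image contains the ball of radius $\delta/2$.

We now remove \eqref{lip}. For small $\rho_0>0$, let $f_{\rho_0}$ be equal to $f$ on $[-\rho_0,\rho_0]$, continuous, and constant on each side of this interval. If $f'(r)=O(r^4)$, then $f_{\rho_0}$ satisfies \eqref{lip} with some constant $K(\rho_0)$. Take $\delta\le\rho_0/2$ as in \eqref{small}. The solution for $f_{\rho_0}$ obeys $\|r(t)\|_{\ell^\infty}\le2\delta\le\rho_0$, so it is also the solution for $f$. This proves the first part of the theorem.

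If $f'(r)=o(r^4)$, we can take $K(\rho_0)\to0$ as $\rho_0\to0$. Let $u$ be bounded in $\ell^2$ with $\|r(t)\|_{\ell^\infty}\to0$, and set $\delta=\sup_{t\ge0}\|u(t)\|_{\ell^2}$. Choose $\rho_0$ so that \eqref{small} holds with $K=K(\rho_0)$. From some time on, $u$ solves the equation with $f_{\rho_0}$, and hence it scatters. The converse follows from Lemma \ref{strichartz}. The proof of Theorem \ref{thm2} is complete.

\section{Proof of Theorem \ref{thm3}}\label{sec5}

As in Section \ref{sec4}, we truncate $g$ and assume that it satisfies \eqref{lip}. We work with the norm
\[
\|z\|_X=\sup_NN^{-\frac16}\|P_Nz\|_{U^2_S}.
\]
Summing over $N\le1$ shows that $\|z\|_{U^2_S}\lesssim\|z\|_X$. Fix $T>0$ and put $\mathcal D_TF=\one_{[0,\infty)}\mathcal D(\one_{[0,T)}F)$. All constants below are independent of $T$.

The multiplier $\Omega P_N/N$ is bounded. So Lemma \ref{UV} (2) gives
\begin{equation}\label{dual}
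\|\mathcal D_TF\|_X\lesssim\sup_{N,\phi}N^{\frac56}\Big|\sum_n\int F\,\overline\phi\dd t\Big|,
\end{equation}
where $\phi=P_N\phi$ is supported in $[0,T]$ and $\|\phi\|_{V^2_S}\le1$. By \eqref{str}, such $\phi$ satisfy
\begin{equation}\label{test}
\|\phi\|_{L^4_t\ell^\infty}\lesssim N^{-\frac14},\qquad\|\phi\|_{L^6_{t,n}}\lesssim N^{-\frac16},\qquad\|\phi\|_{L^8_{t,n}}\lesssim1.
\end{equation}

\subsection{Estimate on the remainder}
Using \eqref{str} with $(a,b)=(\frac{20}3,5)$, we have
\[
\|z\|_{L^{20/3}_t\ell^5}\lesssim\sum_NN^{\frac16-\frac3{20}}\|z\|_X\lesssim\|z\|_X.
\]
We place the difference of the values of $g$ in $L^{4/3}_t\ell^1$ and $\phi$ in $L^4_t\ell^\infty$. Then \eqref{lip}, \eqref{dual} and \eqref{test} give
\begin{equation}\label{rem}
\|\mathcal D_T(g(\re z)-g(\re\tilde z))\|_X\lesssim(\|z\|_X+\|\tilde z\|_X)^4\|z-\tilde z\|_X.
\end{equation}

\subsection{Estimate on the quartic term}
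We prove that
\begin{equation}\label{quartic}
\Big\|\mathcal D_T\Big(\prod_{j=1}^4\re z^{(j)}\Big)\Big\|_X\lesssim\prod_{j=1}^4\|z^{(j)}\|_X.
\end{equation}
Normalize $\|z^{(j)}\|_X=1$, and let $w_j=P_{N_j}z^{(j)}$. By symmetry we may take $N_1\le\dots\le N_4=M$. By \eqref{str},
\begin{equation}\label{pieces}
\|w_j\|_{U^2_S}\le N_j^{\frac16},\qquad\|w_j\|_{L^6_{t,n}}\lesssim1,\qquad\|w_j\|_{L^8_{t,n}}\lesssim N_j^{\frac16}.
\end{equation}
For signs $\iota_j=\pm1$, let $w_j^{\iota_j}$ denote $w_j$ if $\iota_j=1$ and $\overline{w_j}$ if $\iota_j=-1$. Set
\[
\mathcal I=N^{\frac56}\Big|\sum_n\int w_1^{\iota_1}w_2^{\iota_2}w_3^{\iota_3}w_4^{\iota_4}\,\overline\phi\dd t\Big|.
\]
The function $\dist(\cdot,2\pi\Z)$ is subadditive, so $\mathcal I=0$ unless $N\le8M$. We claim that
\begin{equation}\label{claim}
\mathcal I\lesssim(N_1/M)^{\frac16}(N/M)^{\frac16}.
\end{equation}
The right-hand side has a bounded sum over $N_1\le N_2\le N_3\le M$ and $M\ge N/8$. Hence \eqref{claim} and \eqref{dual} imply \eqref{quartic}.

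Case 1: $N_1\le M/4$.

The spectra of $w_1$ and $w_4$ are at distance $\gtrsim M$. By \eqref{bil2}, \eqref{test} and \eqref{pieces},
\begin{align*}
\mathcal I&\le N^{\frac56}\|w_1w_4\|_{L^2_{t,n}}\|w_2\|_{L^6_{t,n}}\|w_3\|_{L^6_{t,n}}\|\phi\|_{L^6_{t,n}}\\
&\lesssim N^{\frac23}M^{-1}N_1^{\frac16}M^{\frac16}=(N/M)^{\frac23}(N_1/M)^{\frac16}.
\end{align*}

In the remaining cases $N_1\ge M/2$. Let $\theta>0$ be a small absolute constant, to be fixed in Case 4. We cut $I_M^\pm$ and $I_{M/2}^\pm$ into $O(1/\theta)$ intervals of length at most $\theta M$. After splitting $\mathcal I$ into a bounded number of terms, we may assume that each $w_j$ has its spectrum in one such interval $J_j$. The bounds \eqref{pieces} still hold.

Case 2: two of the intervals $J_j$ are at distance at least $\theta M$.

We apply \eqref{bil2} to that pair. As in Case 1, we get $\mathcal I\lesssim(N/M)^{2/3}$.

From now on, all the $J_j$ lie within $3\theta M$ of a point $\xi_*\in J_1$, and $\Omega(\xi_*)\sim M$. Let $k=\sum_j\iota_j$, so that $k\in\{0,\pm2,\pm4\}$.

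Case 3: $k=0$.

The product of the four factors is $F_1F_2$, where each of $F_1$, $F_2$ has the form $w_i\overline{w_j}$. With $\Pi=\Pi_{\pi N/4}$, write
\[
F_1F_2=(\Pi F_1)F_2+\big((1-\Pi)F_1\big)\Pi F_2+\big((1-\Pi)F_1\big)\big((1-\Pi)F_2\big).
\]
The last term has its spectrum within $\pi N/2$ of $2\pi\Z$, so it is orthogonal to $\phi$. By \eqref{bil1} and \eqref{pieces}, for $l=1,2$,
\[
\|\Pi F_l\|_{L^2_{t,n}}\lesssim(NM)^{-\frac12}M^{\frac13},\qquad\|F_l\|_{L^3_{t,n}}+\|(1-\Pi)F_l\|_{L^3_{t,n}}\lesssim1.
\]
Placing $\phi$ in $L^6_{t,n}$, we obtain
\[
\mathcal I\lesssim N^{\frac23}(NM)^{-\frac12}M^{\frac13}=(N/M)^{\frac16}.
\]

Case 4: $k\ne0$.

We first show that, if $\theta$ is small, then for all $\xi_j\in J_j$
\begin{equation}\label{nonres}
\Big|\sum_j\iota_j\Omega(\xi_j)\Big|-\Omega\Big(\sum_j\iota_j\xi_j\Big)\gtrsim M^3.
\end{equation}
Reversing all signs does not change the left-hand side, so we take $k\in\{2,4\}$. Let
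\[
D(\xi_1,\dots,\xi_4)=\sum_j\iota_j\Omega(\xi_j)-\Omega\Big(\sum_j\iota_j\xi_j\Big).
\]
From $\Omega(2\xi)=2\Omega(\xi)|\cos\frac\xi2|$ we get
\[
2\Omega(\xi)-\Omega(2\xi)\ge\tfrac14\Omega(\xi)^3,\qquad4\Omega(\xi)-\Omega(4\xi)\ge4\Omega(\xi)-2\Omega(2\xi)\ge\tfrac12\Omega(\xi)^3.
\]
Thus $D(\xi_*,\dots,\xi_*)\gtrsim M^3$. It remains to check that $D$ differs from this value by $O(\theta M^3)$.

If $M\ge\frac12$, this holds because $\Omega$ is Lipschitz. If $M\le\frac14$, we may assume by reflection that $\xi_*<\pi$. Then the $\xi_j$ and $\sum_j\iota_j\xi_j$ all lie in $(0,5\pi M)\subset(0,2\pi)$ for small $\theta$. Writing $\Omega(\xi)=\xi-\tau(\xi)$, we see that the linear parts cancel in $D$. Since $|\tau'|\lesssim M^2$ on that interval, the variation of $D$ is $O(\theta M^3)$. We now fix $\theta$ small, and \eqref{nonres} follows.

Let $\mu$ be a small multiple of $M^3$. Split each of the five functions in $\mathcal I$ by $1=\mathcal Q_{<\mu}+\mathcal Q_{\ge\mu}$. The space-time Fourier transform of $\mathcal Q_{<\mu}w$ is supported where the time frequency is within $\mu$ of $-\Omega(\xi)$. Therefore the term with five factors $\mathcal Q_{<\mu}$ vanishes by \eqref{nonres}.

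Every other term has a factor $\mathcal Q_{\ge\mu}$. We place that factor in $L^2_{t,n}$ and the other four in $L^8_{t,n}$. By Lemma \ref{UV} (3) and \eqref{str},
\[
\mathcal I\lesssim N^{\frac56}\mu^{-\frac12}M^{\frac46}\sim(N/M)^{\frac56}.
\]

The four cases prove \eqref{claim}, and hence \eqref{quartic}.

\subsection{Scattering}
By the definition of an atom, $\|\one_{[0,\infty)}S(t)z^0\|_X\le\|z^0\|_B$. By \eqref{rem} and \eqref{quartic}, the map
\[
z\mapsto\one_{[0,\infty)}S(t)z^0+\mathcal D_Tf(\re z)
\]
is a contraction on the ball of radius $2\|z^0\|_B$ in $X$, provided that $\|z^0\|_B\le\delta$ with $\delta$ small and independent of $T$. The fixed point is $O(\delta)$ in $\ell^2$ at all times, so the truncation of $g$ has no effect. It therefore coincides on $[0,T]$ with the solution of \eqref{eqz}.

By Lemma \ref{UV} (1), the $2$-variation of $S(-t)z(t)$ on $[0,T]$ is $O(\|z^0\|_B)$. Letting $T\to\infty$, we get $\|z\|_Y\lesssim\|z^0\|_B$. Hence the solution scatters as $t\to+\infty$. Time reversal replaces $z^0$ by $\overline{z^0}$, which has the same norm in $B$, so the solution also scatters as $t\to-\infty$.

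Finally, $|\hat z^0|\le|\hat r^0|+|\hat v^0|$. The H\"older and Hausdorff--Young inequalities give
\[
\|P_Nz^0\|_{\ell^2}\lesssim N^{\frac16}\|\hat z^0\|_{L^3}\lesssim N^{\frac16}\|u(0)\|_{\ell^{3/2}}.
\]
Thus small data in $\ell^{3/2}$ are small in $B$. This completes the proof of Theorem \ref{thm3}.

\begin{thebibliography}{99}

\bibitem{BWX} R. Bai, Y. Wu and J. Xue, Optimal small data scattering for the generalized derivative nonlinear Schr\"odinger equations, J. Differential Equations 269 (2020), 6422--6447.

\bibitem{FPU} E. Fermi, J. Pasta and S. Ulam, Studies of nonlinear problems, Los Alamos report LA-1940, 1955.

\bibitem{FKM} S. Flach, K. Kladko and R. S. MacKay, Energy thresholds for discrete breathers in one-, two-, and three-dimensional lattices, Phys. Rev. Lett. 78 (1997), 1207--1210.

\bibitem{FP} G. Friesecke and R. L. Pego, Solitary waves on FPU lattices: I. Qualitative properties, renormalization and continuum limit, Nonlinearity 12 (1999), 1601--1627.

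\bibitem{FW} G. Friesecke and J. A. D. Wattis, Existence theorem for solitary waves on lattices, Comm. Math. Phys. 161 (1994), 391--418.

\bibitem{Gr} A. Gr\"unrock, A bilinear Airy-estimate with application to gKdV-3, Differential Integral Equations 18 (2005), 1333--1339.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941; erratum, 27 (2010), 971--972.

\bibitem{HKY} Y. Hong, C. Kwak and C. Yang, On the Korteweg--de Vries limit for the Fermi--Pasta--Ulam system, Arch. Ration. Mech. Anal. 240 (2021), 1091--1145.

\bibitem{KPV91} C. E. Kenig, G. Ponce and L. Vega, Oscillatory integrals and regularity of dispersive equations, Indiana Univ. Math. J. 40 (1991), 33--69.

\bibitem{KPV93} C. E. Kenig, G. Ponce and L. Vega, Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle, Comm. Pure Appl. Math. 46 (1993), 527--620.

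\bibitem{KL} H. Koch and R. Liu, The Fermi--Pasta--Ulam system and the Korteweg--de Vries equation: a low-regularity continuum limit, arXiv:2609.27190.

\bibitem{KM} H. Koch and J. L. Marzuola, Small data scattering and soliton stability in $\dot H^{-1/6}$ for the quartic KdV equation, Anal. PDE 5 (2012), 145--198.

\bibitem{KT} H. Koch and D. Tataru, Dispersive estimates for principally normal pseudodifferential operators, Comm. Pure Appl. Math. 58 (2005), 217--284.

\bibitem{MP} A. Mielke and C. Patz, Dispersive stability of infinite-dimensional Hamiltonian systems on lattices, Appl. Anal. 89 (2010), 1493--1512.

\bibitem{Mi} T. Mizumachi, Asymptotic stability of lattice solitons in the energy space, Comm. Math. Phys. 288 (2009), 125--144.

\bibitem{Oz} T. Ozawa, Long range scattering for nonlinear Schr\"odinger equations in one space dimension, Comm. Math. Phys. 139 (1991), 479--493.

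\bibitem{OT} T. Ozawa and Y. Tsutsumi, Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations, Differential Integral Equations 11 (1998), 201--222.

\bibitem{SW} G. Schneider and C. E. Wayne, Counter-propagating waves on fluid surfaces and the continuum limit of the Fermi--Pasta--Ulam model, in: International Conference on Differential Equations (Berlin, 1999), World Scientific, 2000, 390--404.

\bibitem{SK} A. Stefanov and P. G. Kevrekidis, Asymptotic behaviour of small solutions for the discrete nonlinear Schr\"odinger and Klein--Gordon equations, Nonlinearity 18 (2005), 1841--1857.

\bibitem{Tao} T. Tao, Scattering for the quartic generalised Korteweg--de Vries equation, J. Differential Equations 232 (2007), 623--651.

\bibitem{TZ} G. Teschl and A. Zand, Global existence versus blow-up for Fermi--Pasta--Ulam--Tsingou lattices, arXiv:2611.26465.

\bibitem{We} M. I. Weinstein, Excitation thresholds for nonlinear localized modes on lattices, Nonlinearity 12 (1999), 673--691.

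\end{thebibliography}

\end{document}
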